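\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\GLem}{\mathrm{GLem}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
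\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\allowdisplaybreaks

\title[One-sided geometric lemmas in metric spaces]{On one-sided geometric lemmas and\\ rectifiability in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a $k$-regular set in a complete metric space is uniformly $k$-rectifiable if it satisfies the geometric lemma with exponent $1$ for the $\iota$-numbers of F\"assler and Violo. For $k>1$ this answers a question of theirs, and the exponent is sharp. The method needs neither Ahlfors regularity nor doubling. It also gives, in arbitrary complete separable metric spaces and in every dimension, a rectifiable Reifenberg theorem for measures, a rectifiability criterion of Azzam--Tolsa type, and a traveling salesman bound for Hausdorff measure. All these statements follow from one packing estimate for the holes of a space that is only assumed to be close to \emph{subsets} of normed spaces.
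\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Jones' $\beta$-numbers are \emph{one-sided}: they ask a set to stay close to a plane, but not to fill it. Their summability nevertheless forces rectifiability. This is the common theme of theorems by Jones \cite{Jo}, David and Semmes \cite{DS1,DS2}, Azzam and Tolsa \cite{AT}, and Naber and Valtorta \cite{NV}. Here we prove statements of this kind in metric spaces, in every dimension $k\in\mathbb N$. Flatness is measured by the $\iota$-numbers of F\"assler and Violo \cite{FV1,FV2}, which do not refer to an ambient space. All our sufficient conditions are deduced from a single abstract result, Theorem \ref{t:packing}.

\subsection{From $\iota$-numbers to uniform rectifiability}
Let $E$ be a $k$-regular set in a metric space $(\X,\sfd)$. For a bounded Borel set $S\subset E$ of positive measure, let
\begin{equation}\label{eq:iota}
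\iota_{1,k}(S):=\inf_{\|\cdot\|}\inf_{f}\frac1{\cH^k(S)^2}\int_S\int_S\frac{\big|\sfd(y,z)-\|f(y)-f(z)\|\big|}{\diam(S)}\,d\cH^k(y)\,d\cH^k(z),
\end{equation}
where $\|\cdot\|$ ranges over the norms on $\R^k$ and $f$ over the Borel maps $S\to\R^k$. The \emph{geometric lemma} $\GLem(\iota_{1,k},p)$ is a Carleson condition for the $p$-th powers of these numbers; see Section \ref{s:prelim}.

Building on work of Hahlomaa \cite{Ha2} and Schul \cite{Sc}, F\"assler and Violo showed that $\GLem(\iota_{1,1},1)$ characterizes uniform $1$-rectifiability in complete, doubling, quasiconvex spaces \cite[Theorem 1.4]{FV1}. In \cite{FV2} they obtained a characterization for all $k$ when $E\subset\R^n$ and the norm in \eqref{eq:iota} is required to be Euclidean. Sufficiency is also known in Heisenberg groups if $f$ is required to be a horizontal projection \cite{FPZ}. Whether a geometric lemma for $\iota$-numbers yields big bi-Lipschitz pieces in general was left open in \cite[Section 1.3]{FV1}; see also \cite[Section 1.2]{FV2}. We show that it does.

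\begin{thm}\label{t:UR}
Let $E$ be a $k$-regular set in a complete metric space. If $E\in\GLem(\iota_{1,k},1)$, then $E$ is uniformly $k$-rectifiable.
\end{thm}

The exponent $1$ cannot be increased (Remark \ref{r:sharp}). For $k\ge2$ the converse fails in general metric spaces (Proposition \ref{p:example}). In $\R^n$ the converse holds by \cite{FV2}, where it is proved for larger coefficients. So the restriction to the Euclidean norm can be removed from the characterization in \cite{FV2}.

\begin{cor}
A $k$-regular set $E\subset\R^n$ is uniformly $k$-rectifiable if and only if $E\in\GLem(\iota_{1,k},1)$.
\end{cor}

\subsection{Beyond Ahlfors regular sets}
For a Borel measure $\mu$ on $\X$ we put
\[
\iota_\mu(x,r):=\inf_{\|\cdot\|}\inf_f\frac1{r^{2k+1}}\int_{B(x,r)}\int_{B(x,r)}\big|\sfd(y,z)-\|f(y)-f(z)\|\big|\,d\mu(y)\,d\mu(z),
\]
with infima as in \eqref{eq:iota}. The next result is a metric counterpart of the Reifenberg theorem for measures of Edelen, Naber, and Valtorta \cite{ENV1}. It assumes nothing about densities.

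\begin{thm}[Rectifiable Reifenberg theorem]\label{t:Reif}
Let $\mu$ be a finite Borel measure on a complete separable metric space $\X$, with $\diam(\spt\mu)\le1$ and
\[
J(\mu):=\int_\X\int_0^\infty\iota_\mu(x,r)\,\frac{dr}r\,d\mu(x)<\infty .
\]
Then there is a compact $k$-rectifiable set $Z\subset\X$ such that
\[
\cH^k(Z)+\mu(\X\setminus Z)\le C\,(1+J(\mu)),
\]
where $C$ depends only on $k$.
\end{thm}

This leads to a counterpart of the theorem of Azzam and Tolsa \cite{AT,To2}. We write $\Theta^*(\mu,x):=\limsup_{r\to0}r^{-k}\mu(B(x,r))$.

\begin{thm}\label{t:AT}
Let $\mu$ be a finite Borel measure on a complete separable metric space $(\X,\sfd)$, with $0<\Theta^*(\mu,x)<\infty$ for $\mu$-a.e.\ $x$. Consider the condition
\begin{equation}\label{eq:Jones}
\int_0^1\iota_\mu(x,r)\,\frac{dr}r<\infty\quad\text{for $\mu$-a.e.\ }x.
\end{equation}
\begin{enumerate}
\item If \eqref{eq:Jones} holds, then $\mu$ is $k$-rectifiable.
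\item If $\mu$ is $k$-rectifiable and $\epsilon>0$, then \eqref{eq:Jones} holds with respect to some metric $\sfd'$ with $\sfd\le\sfd'\le(1+\epsilon)\sfd$.
\end{enumerate}
Thus $\mu$ is $k$-rectifiable if and only if \eqref{eq:Jones} holds for some metric that is bi-Lipschitz equivalent to $\sfd$.
\end{thm}

Our last statement involves no measure in its hypothesis. Let $\iota_\infty(x,r)$ be the infimum of $r^{-1}\sup_{y,z\in B(x,r)}|\sfd(y,z)-\|f(y)-f(z)\||$ over all norms on $\R^k$ and all maps $f:B(x,r)\to\R^k$.

\begin{thm}[Traveling salesman bound]\label{t:TST}
There are constants $A,C$, depending only on $k$, with the following property. Let $\X$ be a compact metric space with $\diam(\X)\le1$, and let $Y_j\subset\X$ be a maximal set with mutual distances larger than $2^{-j}$. Then
\[
\cH^k(\X)\le C\Big(1+\sum_{j\ge0}\sum_{x\in Y_j}\iota_\infty(x,A2^{-j})\,2^{-jk}\Big),
\]
and $\X$ is $k$-rectifiable if the sum is finite.
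\end{thm}

\subsection{Earlier work and the method}
For $k=1$, results of this type were proved by Hahlomaa \cite{Ha1,Ha2,Ha3} in terms of Menger curvature. For $k>1$, the intrinsic flatness criteria known to us are \emph{two-sided}: they require the space to be Gromov--Hausdorff close to a whole ball of the model. This is the case for the Reifenberg theorem of Cheeger and Colding \cite{CC,GV}, for Bate's characterization of rectifiability \cite{Ba}, and for the characterizations of uniform rectifiability by Bate, Hyde, and Schul \cite{BHS} and by Krandel \cite{Kr}. The one-sided theorems in \cite{DS1,DT,AT,NV,ENV1,AS}, and those in \cite{ENV2} for Banach spaces, construct approximating surfaces inside an ambient linear space.

In our setting there is no such space, and the maps $f$ of different balls need not fit together. For instance, take two small squares far apart on the horizontal axis of $\ell^\infty_2$, and slide one of them a little vertically. This is an isometry of their union which is not affine. So rigidity is lost near holes.

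We therefore do not glue the maps. We attach to each scale a coarse volume, and compare two scales that are $m$ generations apart. The volume drops by the size of the holes that open between them. The error consists of $\iota$-numbers and of a defect, caused by the lack of rigidity, at each of the \emph{two} scales. On the other hand, the defects of nearly all $m$ intermediate scales \emph{together} are controlled by the same holes. For large $m$ the defects can thus be absorbed, and we obtain a packing estimate for the holes. The main tool is a stability estimate in $L^1$, with linear rate, for the Mazur--Ulam theorem. The measure bounds follow directly. To obtain rectifiability, we use the packing estimate to verify the two-sided criteria of \cite{Ba} and \cite{BHS}, which we quote.

\smallskip
\textbf{Structure of the paper.} Section \ref{s:prelim} collects definitions and quoted results, and a lemma on changing charts. The packing estimate is proved in Section \ref{s:packing} and applied in Section \ref{s:appl}. Section \ref{s:converse} concerns converse statements and sharpness. Appendix \ref{s:app} contains the stability estimate for normed spaces.

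\section{Preliminaries}\label{s:prelim}

\textbf{Notation.} Constants denoted by $C$, and those implicit in $\lesssim$ and $\sim$, depend only on $k$. Further dependence is shown by subscripts, as in $C_m$ and $\lesssim_m$. Balls $B(x,r)\subset\X$ are closed. We write $D(z,r)$ for closed Euclidean balls in $\R^k$, $D_r:=D(0,r)$, and $dq$ for Lebesgue measure. We set $r_j:=2^{-j}$.

\subsection{Standard quantitative notions}
A closed set $E\subset\X$ of positive diameter is \emph{$k$-regular} if $C_E^{-1}r^k\le\cH^k(E\cap B(x,r))\le C_Er^k$ for $x\in E$ and $0<r<2\diam(E)$. It is \emph{uniformly $k$-rectifiable} if moreover a fixed proportion of each such $E\cap B(x,r)$ is covered by a Lipschitz image of a subset of $D_r$, with a fixed Lipschitz constant. A set is \emph{$k$-rectifiable} if $\cH^k$-almost all of it is covered by countably many Lipschitz images of subsets of $\R^k$. A measure $\mu$ is \emph{$k$-rectifiable} if $\mu\ll\cH^k$ and $\mu$ is concentrated on such a set.

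A $k$-regular set $E$ carries a system $\Delta$ of dyadic cubes \cite{Ch}. These form nested Borel partitions of $E$, and a cube of generation $j$ has diameter $\sim_{C_E}r_j$ and measure $\sim_{C_E}r_j^k$. Let $2Q:=\{x\in E:\sfd(x,Q)\le\diam(Q)\}$. As in \cite{FV2}, we write $E\in\GLem(h,p)$ if there is $C_0$ such that, for every dyadic system,
\begin{equation}\label{eq:GLem}
\sum_{Q\in\Delta,\ Q\subset Q_0}h(2Q)^p\,\cH^k(Q)\le C_0\,\cH^k(Q_0),\qquad Q_0\in\Delta.
\end{equation}

We use the following density estimates \cite[2.10.19]{Fe}. Let $\nu$ be a finite Borel measure, $S$ a Borel set and $t>0$. If $\Theta^*(\nu,\cdot)\ge t$ on $S$, then $\nu(S)\gtrsim t\cH^k(S)$. If $\Theta^*(\nu,\cdot)\le t$ on $S$, then $\nu(S)\lesssim t\cH^k(S)$. In particular,
\begin{equation}\label{eq:density}
\Theta^*(\nu|_{\X\setminus S},x)=0\quad\text{for $\cH^k$-a.e.\ }x\in S.
\end{equation}

A norm $N$ on $\R^k$ is \emph{normalized} if its unit ball has the same volume as $D_1$ and $k^{-1/2}|\cdot|\le N\le k^{1/2}|\cdot|$. By John's theorem, every norm is linearly isometric to a normalized one.

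\begin{definition}[Two-sided flatness]
A set $S\subset\X$ is \emph{$\theta$-flat at $(x,t)\in S\times(0,\infty)$} if there are a normalized norm $N$ and a Borel map $\phi:S\cap B(x,t)\to\{N\le t\}$ with $\phi(x)=0$ which changes distances by at most $\theta t$ and whose image is $\theta t$-dense in $\{N\le t\}$.
\end{definition}

In this case the Gromov--Hausdorff distance between $S\cap B(x,t)$ and $\{N\le t\}$ is at most $2\theta t$. We need the following special cases of two known theorems.

\begin{thm}[{Bate, Hyde, Schul \cite[Theorem A]{BHS}}]\label{t:BHS}
Let $E$ be a $k$-regular set in a complete metric space. Suppose that for each $\theta>0$ there is $C_\theta$ such that, for all $x_0\in E$ and $0<R<\diam(E)$, the pairs $(x,t)\in(E\cap B(x_0,R))\times(0,R)$ at which $E$ is not $\theta$-flat have $d\cH^k\,dt/t$-measure at most $C_\theta R^k$. Then $E$ is uniformly $k$-rectifiable.
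\end{thm}

\begin{thm}[{Bate \cite[Theorem 1.1]{Ba}}]\label{t:Bate}
Let $S$ be a Borel set in a complete metric space with $\cH^k(S)<\infty$. Suppose that for $\cH^k$-a.e.\ $x\in S$ we have $\liminf_{t\to0}t^{-k}\cH^k(S\cap B(x,t))>0$ and, for each $\theta>0$, the set $S$ is $\theta$-flat at $(x,t)$ for all small $t$. Then $S$ is $k$-rectifiable.
\end{thm}

\subsection{Charts}
A \emph{chart} $g=(g,N)$ consists of a bounded Borel map $g:\X\to\R^k$ and a normalized norm $N$. Its \emph{distortion} is
\[
\delta_g(x,y):=|\sfd(x,y)-N(g(x)-g(y))|.
\]
By truncation, the infima defining $\iota_{1,k}$ and $\iota_\mu$ may be taken over charts. It follows that $\iota_\mu$ is upper semicontinuous, hence Borel. Given a measure $\mu$, we put
\[
\eta(g;x,r):=\sup\Big\{r^{-2k-1}\iint\delta_g\,d\lambda\,d\lambda\ :\ 0\le\lambda\le\mu|_{B(x,r)},\ \lambda(\X)\le r^k\Big\}.
\]
Then $\inf_g\eta(g;x,r)\le\iota_\mu(x,r)$, and $\eta(g;x,r)\le2$ if $g$ is constant. If $\lambda,\lambda'\le t\mu|_{B(x,r)}$ both have mass at most $tr^k$, then testing with $(\lambda+\lambda')/2t$ gives
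\begin{equation}\label{eq:eta}
\iint\delta_g\,d\lambda\,d\lambda'\le4t^2r^{2k+1}\eta(g;x,r).
\end{equation}

Let $\psi(q):=\min\{1,(2-|q|)_+\}$, and let $\pi$ be the probability measure proportional to $\psi\,dq$. For a tuple of random vectors, primes denote an independent copy. The next lemma is proved in Appendix \ref{s:app}.

\begin{lemma}[Stable Mazur--Ulam theorem]\label{l:MU}
Let $N,M$ be normalized norms and let $p,g$ be bounded random vectors in $\R^k$, where $p$ has law $\pi$. If
\[
\tau:=\E\,|N(p-p')-M(g-g')|
\]
is small enough, depending only on $k$, then there is a $2k$-bi-Lipschitz affine map $T$ of $\R^k$, with linear part $T^0$, such that
\[
\E\,|g-Tp|+\big||\det T^0|-1\big|\lesssim\tau .
\]
\end{lemma}

For a finite measure $\nu$ on $\R^k$ we use a variant of Tolsa's $\alpha$-numbers \cite{To1}:
\[
\alpha(\nu;z,t):=t^{-k-1}\sup\Big\{\Big|\int\varphi\,d\nu-\int\varphi\,dq\Big|:\ \Lip(\varphi)\le1,\ \varphi=0\text{ outside }D(z,t)\Big\}.
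\]
Lemma \ref{l:MU} implies that a measure which looks like Lebesgue measure in one chart does so in every other chart.

\begin{lemma}[Change of chart]\label{l:transfer}
There is $\kappa=\kappa(k)\ge2$ with the following property. Let $(f,N)$, $(g,M)$ be charts, $\lambda$ a finite measure and $\sigma$ a probability measure on $\X$. Let $z,w\in\R^k$ and $t>0$ satisfy $\int N(f-z)\,d\sigma\le t$ and $\int M(g-w)\,d\sigma\le t$. If
\[
\tau:=\alpha(f_\#\lambda;z,\kappa t)+t^{-2k-1}\iint(\delta_f+\delta_g)\,d\lambda\,d(\lambda+t^k\sigma)
\]
is small enough, depending only on $k$, then $\alpha(g_\#\lambda;w,t)\lesssim\tau$.
\end{lemma}

\begin{proof}
We may assume that $z=w=0$ and $\kappa t=2$. Let $P$ be the probability measure proportional to $\psi(f)\lambda$. Test $\alpha(f_\#\lambda;0,2)$ with $\psi$, and with $\varphi\psi$ where $\varphi$ is $1$-Lipschitz and $\varphi(0)=0$. By Kantorovich duality, the $1$-Wasserstein distance between $f_\#P$ and $\pi$ is $\lesssim\tau$. Hence an extension of $(\X,P)$ carries a random vector $p$ of law $\pi$ with $\E|p-f|\lesssim\tau$. Lemma \ref{l:MU} now gives a $2k$-bi-Lipschitz affine map $T$ with
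\begin{equation}\label{eq:T}
\int|g-Tf|\,\psi(f)\,d\lambda+\big||\det T^0|-1\big|\lesssim\tau .
\end{equation}
The function $e(x):=\int(\delta_f+\delta_g)(x,\cdot)\,d\sigma$ satisfies
\[
\int e\,d\lambda\lesssim\tau\qquad\text{and}\qquad|N(f)-M(g)|\le2t+e.
\]
If $\kappa$ is large, then $e\gtrsim1$ on the set $\{|g|\le t,\ |f|>1\}$, which therefore has $\lambda$-measure $\lesssim\tau$.

For small $\tau$ we have $\lambda\{|f|\le t\}\gtrsim t^k$. So there is a point $x$ at which $|f|$, $e$ and $|g-Tf|$ are all at most $t$. Then $|Tf(x)|\le Ct$, and hence $T^{-1}(D_t)\subset D_{Ct}$, with constants independent of $\kappa$. We fix $\kappa$ so large that $T^{-1}(D_t)\subset D_1$.

Let $\varphi$ be $1$-Lipschitz and zero outside $D_t$. With errors $O(\tau)$,
\[
\int\varphi(g)\,d\lambda\approx\int\varphi(g)\psi(f)\,d\lambda\approx\int\varphi(Tf)\psi(f)\,d\lambda=\int\varphi(Tf)\,d\lambda\approx\int\varphi\circ T\,dq\approx\int\varphi\,dq .\qedhere
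\]
\end{proof}

\section{A packing estimate for holes}\label{s:packing}

In this section $\mu$ is a finite Borel measure on a separable metric space $\X$.

\begin{definition}[Heavy nets]
A \emph{heavy net} is a sequence $(Y_j)_{j\ge0}$ of finite, possibly empty, subsets of $\X$ such that:
\begin{enumerate}
\item[(N1)] $\#Y_0\le1$, and distinct points of $Y_j$ have distance larger than $4r_j$;
\item[(N2)] if $j<l$, every point of $Y_l$ is within $4r_j$ of a point of $Y_j$;
\item[(N3)] $\mu(B(x,r_j))\ge r_j^k$ for all $x\in Y_j$.
\end{enumerate}
A \emph{node} of level $j$ is a pair $a=(x_a,j)$ with $x_a\in Y_j$. We write $a\in Y_j$ and $r_a:=r_j$. We let $\sigma_a$ be the probability measure proportional to $\mu|_{B(x_a,r_a)}$, so that $r_a^k\sigma_a\le\mu$.
\end{definition}

Let $m\ge10$ be an integer, and set
\[
K_0:=200\sqrt k,\qquad K:=\kappa K_0,\qquad A_0:=100\sqrt k\,K,\qquad A:=2^mA_0 .
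\]
We assume that a chart $(g_a,N_a)$ is given for every node, and we put
\[
\eta_a:=\eta(g_a;x_a,Ar_a),\qquad I_j:=\sum_{a\in Y_j}\eta_ar_a^k,\qquad I:=\sum_{j\ge0}I_j .
\]
A node is \emph{good} if $\eta_a\le\eps$, and \emph{bad} otherwise. Here $\eps=\eps(k,m)>0$ is fixed small enough for finitely many requirements in Sections \ref{ss:good} and \ref{ss:full}.

Whenever a good node $a\in Y_j$ is fixed, we abbreviate
\[
(g,N):=(g_a,N_a),\qquad R:=r_j,\qquad r:=r_{j+m}.
\]
For $j\le l\le j+m$ let $\cN_l(a)$ be the set of $c\in Y_l$ with $\sfd(x_c,x_a)\le1000R$, and let $\cN(a)$ be the union of these sets. The \emph{position} of $c\in\cN(a)$ in the chart of $a$ is $z_c:=\int g\,d\sigma_c$.

\begin{definition}[Full nodes]
A node $a\in Y_j$ is \emph{full} if it is good and, for every $q\in\R^k$ with $N(q-z_a)\le50R$, there is $c\in\cN_{j+m}(a)$ with $N(q-z_c)\le200r$.
\end{definition}

\begin{thm}[Packing estimate]\label{t:packing}
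There is $m_0=m_0(k)\ge10$ such that, for all $m\ge m_0$, all heavy nets and all choices of charts,
\[
\sup_{j\ge0}\,(\#Y_j)\,r_j^k+\sum_{a\text{ not full}}r_a^k\lesssim_m1+I .
\]
\end{thm}

\subsection{The geometry near a good node}\label{ss:good}
We first show that the net is doubling near a good node, with a constant that does not depend on $m$.

\begin{lemma}[Counting]\label{l:count}
Let $a$ be good, $y\in B(x_a,AR/2)$ and $r\le s\le t\le AR/4$.
\begin{enumerate}
\item If $\lambda\le\mu|_{B(y,2t)}$ and $\lambda(B(x,s))\le s^k$ for $\lambda$-a.e.\ $x$, then $\lambda(\X)\lesssim t^k$.
\item If $s=r_l$, then $\#(Y_l\cap B(y,t))\lesssim(t/s)^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda=\Lambda(k)\ge1$ be large, and suppose that $\lambda(\X)\ge\Lambda t^k$. Let $x,x'$ be independent with law $\lambda/\lambda(\X)$, and put $\theta:=(s/t)^k$. By \eqref{eq:eta}, $\E\,\delta_g(x,x')\le C_m\eps R\le s\theta/\Lambda$ if $\eps$ is small. In particular $\E N(g(x)-g(x'))\le5t$. So with probability at least $1/2$, the point $g(x)$ lies in a fixed $N$-ball of radius $10t$. Split this ball into $\lesssim1/\theta$ sets of $N$-diameter at most $s/2$. The Cauchy--Schwarz inequality gives
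\[
\theta\lesssim\mathbb P\{N(g(x)-g(x'))\le s/2\}\le\mathbb P\{\sfd(x,x')\le s\}+\mathbb P\{\delta_g(x,x')\ge s/2\}\le3\theta/\Lambda .
\]
This is impossible for large $\Lambda$, which proves (1). For (2), apply (1) to the sum of the measures $s^k\sigma_c$ over the nodes $c$ in question. By (N1), their supports have mutual distances larger than $2s$.
\end{proof}

Fix a good node $a$. By the lemma, $\#\cN(a)\lesssim_m1$. Put
\[
\err(x):=\sum_{c\in\cN(a)}\int\delta_g(x,\cdot)\,d\sigma_c .
\]
By \eqref{eq:eta},
\begin{equation}\label{eq:err}
\int\err\,d\lambda\lesssim_m\eta_aR^{k+1}\quad\text{if }\lambda\lesssim\mu|_{B(x_a,AR)}\text{ and }\lambda(\X)\lesssim R^k .
\end{equation}
Also $\iint\delta_g\,d\sigma_c\,d\sigma_{c'}\le r$ for all $c,c'\in\cN(a)$ if $\eps$ is small. Therefore
\begin{equation}\label{eq:pos}
\int N(g-z_c)\,d\sigma_c\le3r_c,\qquad\big|N(z_c-z_{c'})-\sfd(x_c,x_{c'})\big|\le5(r_c+r_{c'}),
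\end{equation}
and Markov's inequality gives
\begin{equation}\label{eq:mass}
\mu\{x\in B(x_c,r_c):N(g(x)-z_c)\le6r_c\}\ge r_c^k/2 .
\end{equation}
By \eqref{eq:pos} and Lemma \ref{l:count}(2), for every $l\in[j,j+m]$,
\begin{equation}\label{eq:overlap}
\sum_{c\in\cN_l(a)}\mathbf 1_{D(z_c,3Kr_l)}\lesssim1 .
\end{equation}

Next we define partitions of unity. We build them from averaged distance functions, since these can be read in any chart up to its distortion. Let $\xi(t):=\min\{1,(101-t)_+\}$. For every node $c\in Y_l$, define on $\X$
\[
\rho_c(x):=\int\sfd(x,\cdot)\,d\sigma_c,\qquad\xi_c:=\xi(\rho_c/r_c),\qquad\chi_c:=\frac{\xi_c}{\max\{1,\sum_{c'\in Y_l}\xi_{c'}\}} .
\]
Then $\chi_c=0$ outside $B(x_c,102r_l)$, and $\sum_{c\in Y_l}\chi_c=1$ on $\bigcup_{c\in Y_l}B(x_c,99r_l)$. In the chart of the good node $a$, we define for $c\in\cN_l(a)$ the corresponding functions on $\R^k$:
\[
\tilde\rho_c(q):=\int N(q-g)\,d\sigma_c,\qquad\tilde\xi_c:=\xi(\tilde\rho_c/r_c),\qquad\tilde\chi_c:=\frac{\tilde\xi_c}{\max\{1,\sum_{c'\in\cN_l(a)}\tilde\xi_{c'}\}} .
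\]
We have $N(\cdot-z_c)\le\tilde\rho_c\le N(\cdot-z_c)+3r_c$. Together with \eqref{eq:overlap}, this shows that
\begin{equation}\label{eq:chi}
\begin{gathered}
\Lip(\tilde\chi_c)\lesssim1/r_c,\qquad\tilde\chi_c\gtrsim1\text{ on }\{N(\cdot-z_c)\le97r_c\},\\
\tilde\chi_c=0\text{ outside }\{N(\cdot-z_c)\le101r_c\}\subset D(z_c,K_0r_c).
\end{gathered}
\end{equation}
If $\sfd(x_c,x_a)\le500R$, then only nodes of $\cN_l(a)$ affect the value of $\chi_c$. Since $|\rho_{c'}-\tilde\rho_{c'}\circ g|\le\int\delta_g(\cdot,y)\,d\sigma_{c'}(y)$, we obtain for such $c$ that
\begin{equation}\label{eq:chichi}
|\chi_c-\tilde\chi_c\circ g|\le2\err/r_c\quad\text{on }\X .
\end{equation}
Finally, we let $\cC(a):=\{c\in Y_{j+m}:\sfd(x_c,x_a)\le500R\}$, and we define the \emph{hole volume} of $a$ by
\[
h_a:=\int\tilde\chi_a\,(1-\omega)\,dq,\qquad\text{where}\quad\omega:=\sum_{c\in\cN_{j+m}(a)}\tilde\chi_c\in[0,1].
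\]

\subsection{Coarse volumes}\label{ss:volumes}
It suffices to bound $\sum_{a\text{ not full}}r_a^k$ for nets with finitely many nodes. Indeed, if we delete all levels above $n$, then fullness is unchanged up to level $n-m$, and no node of level $n$ is full. We assume in Sections \ref{ss:volumes} and \ref{ss:lemmas} that the net is finite, and we fix $\vartheta\in(0,1]$ with $\vartheta\sum_ar_a^k\le1$.

Let $L=L(k)\ge1$ be a constant that will be chosen in the proof of Lemma \ref{l:defect}. The \emph{defect} of a node $c$ is
\begin{equation}\label{eq:defect}
\gamma_c:=\vartheta+\inf_{f,\lambda}\Big\{\eta(f;x_c,A_0r_c)+\alpha\Big(f_\#\lambda;\int f\,d\sigma_c,Kr_c\Big)\Big\},
\end{equation}
where $f$ is any chart and $\lambda$ is any measure with
\[
\lambda\le L\,\mu|_{B(x_c,A_0r_c)}\qquad\text{and}\qquad\lambda(\X)\le Lr_c^k .
\]
So $\gamma_c$ is small if some part of $L\mu$ imitates Lebesgue measure near $x_c$. Taking $f$ constant and $\lambda=0$ shows that $\gamma_c\lesssim1$. For every node we fix a pair $(f_c,\lambda_c)$ for which the expression in braces is at most $\gamma_c$. The \emph{coarse volume} of level $l$, its mass, and the total defect of level $l$ are
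\[
\nu_l:=\sum_{c\in Y_l}\chi_c\lambda_c,\qquad V_l:=\nu_l(\X),\qquad\Gamma_l:=\sum_{c\in Y_l}\gamma_cr_c^k .
\]

The theorem rests on the next two lemmas. It is essential that the constants in front of $h_a$ and of the defects do not depend on $m$. Let $m_1:=\lceil\log_2A_0\rceil$, and assume $m>m_1$.

\begin{lemma}[Holes decrease the volume]\label{l:volume}
If $a\in Y_j$ is good, then
\[
h_a\le\int\chi_a\,d\lambda_a-\int\chi_a\,d\nu_{j+m}+C\gamma_aR^k+C\sum_{c\in\cC(a)}\gamma_cr^k+C_m\eta_aR^k .
\]
\end{lemma}

\begin{lemma}[Holes control the defects]\label{l:defect}
If $a\in Y_j$ is good, then
\[
\sum_{l=j+m_1}^{j+m-1}\ \sum_{\substack{b\in Y_l\\ \sfd(x_b,x_a)\le4R}}(\gamma_b-\vartheta)\,r_b^k\le Ch_a+C\sum_{c\in\cC(a)}\gamma_cr^k+C_m\eta_aR^k .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:packing} using Lemmas \ref{l:volume} and \ref{l:defect}]
Lemma \ref{l:count}(2), applied at one of the nodes being counted, shows that
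\begin{equation}\label{eq:goodcount}
\#\{c\in Y_l\text{ good}:x_c\in B(y,t)\}\lesssim(t/r_l)^k,\qquad y\in\X,\quad r_l\le t\le500\cdot2^mr_l .
\end{equation}
The sum of $r_l^k$ over the bad nodes of level $l$ is at most $I_l/\eps$.

Fix $j$ and write $I_j^*:=I_j+\dots+I_{j+m}$. Call a node of level $l\in[j,j+m]$ \emph{exceptional} if it lies within $500r_j$ of a bad node of level $j$. Counting good and bad exceptional nodes separately, we find
\begin{equation}\label{eq:exc}
\sum_{c\text{ exceptional}}r_c^k\lesssim_mI_j^* .
\end{equation}
Let $H_j$ be the sum of $h_a$ over the good nodes $a\in Y_j$. We sum both lemmas over these nodes. By \eqref{eq:goodcount}, each $c\in Y_{j+m}$ belongs to $\lesssim1$ of the sets $\cC(a)$.

By (N2), $\sum_{a\in Y_j}\chi_a=1$ holds $\nu_{j+m}$-almost everywhere. If $a$ is bad and $\chi_a\chi_c\not\equiv0$, then $c$ is exceptional. Hence Lemma \ref{l:volume} and \eqref{eq:exc} give
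\begin{equation}\label{eq:one}
H_j\le V_j-V_{j+m}+C(\Gamma_j+\Gamma_{j+m})+C_mI_j^* .
\end{equation}
Again by (N2), a node of level $l\in(j,j+m)$ is exceptional or within $4r_j$ of a good node of level $j$. So Lemma \ref{l:defect} and \eqref{eq:exc} give
\begin{equation}\label{eq:two}
\sum_{l=j+m_1}^{j+m-1}\big(\Gamma_l-\vartheta\,(\#Y_l)\,r_l^k\big)\le CH_j+C\Gamma_{j+m}+C_mI_j^* .
\end{equation}

All nodes lie in one ball of radius $4$. Thus \eqref{eq:goodcount} yields $\sum_{l<m}(V_l+\Gamma_l)\lesssim_m1+I$. Put $H:=\sum_jH_j$ and $\Gamma:=\sum_l\Gamma_l$; both are finite. Summing \eqref{eq:one} and \eqref{eq:two} over $j\ge0$, we arrive at
\[
H\le C\Gamma+C_m(1+I),\qquad(m-m_1)\Gamma\le CH+C\Gamma+C_m(1+I).
\]
If $m\ge m_0(k)$, it follows that $\Gamma+H\lesssim_m1+I$.

Suppose that $a$ is good but not full, and let $q$ be a point witnessing this. By \eqref{eq:chi}, we have $\omega=0$ and $\tilde\chi_a\gtrsim1$ on $\{N(\cdot-q)\le r\}$. Hence $r_a^k\lesssim_mh_a$. We conclude that $\sum_{a\text{ not full}}r_a^k\lesssim_mH+I\lesssim_m1+I$.
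\end{proof}

\subsection{Proofs of the two lemmas}\label{ss:lemmas}
Let $a$ be good, and let $c=a$ or $c\in\cC(a)$. We claim that every Lipschitz function $\varphi$ vanishing outside $D(z_c,K_0r_c)$ satisfies
\begin{equation}\label{eq:compare}
\Big|\int\varphi\circ g\,d\lambda_c-\int\varphi\,dq\Big|\le(C\gamma_c+C_m\eta_a)\Lip(\varphi)\,r_c^{k+1}.
\end{equation}
The left side is always $\lesssim\Lip(\varphi)r_c^{k+1}$, so we may assume that $\gamma_c+C_m\eta_a$ is small. We then apply Lemma \ref{l:transfer} to the charts $f_c$ and $g$, with $\lambda=\lambda_c$, $\sigma=\sigma_c$, $t=K_0r_c$, $z=\int f_c\,d\sigma_c$ and $w=z_c$. The condition on $w$ is \eqref{eq:pos}, and the condition on $z$ follows in the same way because $\gamma_c$ is small. By \eqref{eq:eta} and \eqref{eq:defect}, we have $\tau\le C\gamma_c+C_m\eta_a$. This proves \eqref{eq:compare}.

\begin{proof}[Proof of Lemma \ref{l:volume}]
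By \eqref{eq:chichi}, \eqref{eq:err} and \eqref{eq:compare},
\[
\Big|\int\chi_a\,d\lambda_a-\int\tilde\chi_a\,dq\Big|\le C\gamma_aR^k+C_m\eta_aR^k .
\]
For $c\in\cC(a)$ we have $\Lip(\tilde\chi_a\tilde\chi_c)\lesssim1/r$, and so in the same way
\[
\Big|\int\chi_a\chi_c\,d\lambda_c-\int\tilde\chi_a\tilde\chi_c\,dq\Big|\le C\gamma_cr^k+C_m\eta_aR^k .
\]
For the other nodes of level $j+m$, the products $\chi_a\chi_c$ and (when defined) $\tilde\chi_a\tilde\chi_c$ vanish; the latter by \eqref{eq:pos} and \eqref{eq:chi}. Hence the two integrals in the last display sum to $\int\chi_a\,d\nu_{j+m}$ and $\int\tilde\chi_a\omega\,dq$, respectively. The lemma follows by subtraction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:defect}]
Fix a node $b$ that appears in the sum, and let $s:=r_b$. Then $2r\le s\le R/A_0$. Put
\[
B_b:=B(x_b,A_0s),\qquad D_b:=D(z_b,2Ks),\qquad\bar\mu:=g_\#(\mu|_{B_b}).
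\]
Let $\mathcal F$ be the set of $1$-Lipschitz functions that vanish outside $D_b$. The proof has three steps.

\medskip
\emph{Step 1: a dual bound for the defect.} Define
\[
\Xi_b:=\sup_{0\le\varphi\in\mathcal F}\Big(\int\varphi\,dq-L\int\varphi\,d\bar\mu\Big).
\]
The set $\mathcal F$ is convex and compact in the uniform norm. The set of densities $0\le w\le L$ is convex and weakly compact in $L^2(\mu|_{B_b})$. By the minimax theorem,
\[
\min_w\max_{\varphi\in\mathcal F}\Big(\int\varphi\,dq-\int_{B_b}\varphi(g)\,w\,d\mu\Big)=\max_{\varphi\in\mathcal F}\Big(\int\varphi\,dq-L\int\varphi_+\,d\bar\mu\Big)\le\Xi_b .
\]
Let $w$ be a minimizer. Since $\mathcal F=-\mathcal F$, the bracket on the left has absolute value at most $\Xi_b$ for all $\varphi\in\mathcal F$. Let $\lambda$ be the restriction of $w\mu$ to $B_b\cap g^{-1}(D(z_b,Ks))$. We have $\Xi_b\lesssim s^{k+1}$, independently of $L$. Testing with $(2Ks-|\cdot-z_b|)_+$ therefore gives $\lambda(\X)\le Cs^k$, with $C$ independent of $L$. If $L\ge C$, then $(g,\lambda)$ competes in \eqref{eq:defect}, and
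\begin{equation}\label{eq:dual}
(\gamma_b-\vartheta)\,s^k\le\Xi_b/s+C_m\eta_aR^k .
\end{equation}

\medskip
\emph{Step 2: estimating $\Xi_b$.} For $q\in\R^k$ let
\[
\zeta(q):=\min_{c\in\cN(a)}\big(N(q-z_c)+r_c\big)\ge r .
\]
Write $c\sim b$ if $c\in\cN_{j+m}(a)$ and $D(z_c,K_0r)$ meets $D_b$. In this case $\sfd(x_c,x_b)\le3\sqrt kKs$ by \eqref{eq:pos}. So $c\in\cC(a)$ and $B(x_c,A_0r)\subset B_b$, and hence $g_\#\lambda_c\le L\bar\mu$. We claim that, for a suitable $L=L(k)$,
\begin{equation}\label{eq:Xi}
\Xi_b\le C\int_{D_b}\zeta\,(1-\omega)\,dq+\sum_{c\sim b}(C\gamma_c+C_m\eta_a)\,r^{k+1}.
\end{equation}
Fix $0\le\varphi\in\mathcal F$ and split
\[
\varphi=\sum_{c\sim b}\varphi\tilde\chi_c+\varphi\,(1-\omega).
\]
Call $c\sim b$ \emph{low} if $\varphi(z_c)\le2K_0r$, and \emph{high} otherwise. Put $\omega_0:=\sum_{c\text{ low}}\tilde\chi_c$.

If $c$ is low, then $\varphi\le3K_0r$ on $D(z_c,K_0r)$, so $\Lip(\varphi\tilde\chi_c)\lesssim1$. By \eqref{eq:compare},
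\begin{equation}\label{eq:low}
\int\varphi\,\omega_0\,dq\le L\int\varphi\,\omega_0\,d\bar\mu+\sum_{c\sim b}(C\gamma_c+C_m\eta_a)\,r^{k+1}.
\end{equation}
If $c$ is high, then $\varphi$ is comparable to $\varphi(z_c)$ on $D(z_c,K_0r)$. By \eqref{eq:mass} and \eqref{eq:chi},
\begin{equation}\label{eq:high}
\sum_{c\text{ high}}\int\varphi\tilde\chi_c\,dq\le C_1\sum_{c\text{ high}}\int\varphi\tilde\chi_c\,d\bar\mu\le C_1\int\varphi\,(1-\omega_0)\,d\bar\mu .
\end{equation}

It remains to treat $\varphi(1-\omega)$. Let $U:=\{\varphi\ge10K_0\zeta\}$. The integral of $\varphi(1-\omega)$ outside $U$ is bounded by the first term in \eqref{eq:Xi}. Let $q\in U$ and $t:=\varphi(q)/(10K_0)$, so that $\zeta(q)\le t\le Ks/1000$. Some $c\in\cN(a)$ satisfies $N(q-z_c)+r_c\le t$. By (N2) there is a node $c'$ with $t/2<r_{c'}\le t$ and $\sfd(x_{c'},x_c)\le4t$. By \eqref{eq:pos}, $\sfd(x_c,x_b)\le3\sqrt kKs$. Hence $c'\in\cN(a)$ and $B(x_{c'},r_{c'})\subset B_b$, and \eqref{eq:pos} gives $N(q-z_{c'})\le15t$. Now \eqref{eq:mass} shows that
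\[
\bar\mu\big(D(q,\varphi(q)/50)\big)\ge\bar\mu\{N(\cdot-q)\le21t\}\gtrsim\varphi(q)^k .
\]
On $D(q,\varphi(q)/10)$ the function $\varphi$ is comparable to $\varphi(q)$ and larger than $3K_0r$. In particular $\omega_0=0$ there. The $5r$-covering lemma, applied to the balls $D(q,\varphi(q)/50)$, gives
\begin{equation}\label{eq:U}
\int_U\varphi\,dq\le C_2\int\varphi\,(1-\omega_0)\,d\bar\mu .
\end{equation}
The constants $C_1$ and $C_2$ do not depend on $L$. We fix $L\ge C_1+C_2$, also large enough for Step 1. Then \eqref{eq:low}, \eqref{eq:high} and \eqref{eq:U} add up to \eqref{eq:Xi}.

\medskip
\emph{Step 3: summing over $b$.} If $q\in D_b$, then $\zeta(q)\lesssim r_b$. Also $N(q-z_a)\le15R$, so $\tilde\chi_a(q)\gtrsim1$. By \eqref{eq:overlap}, the point $q$ lies in $\lesssim1$ of the balls $D_b$ of each level. Summing a geometric series over the levels, we obtain
\[
\sum_b\frac\zeta{r_b}\,\mathbf 1_{D_b}\lesssim\tilde\chi_a .
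\]
If $c\sim b$, then $z_c\in D(z_b,3Kr_b)$. So \eqref{eq:overlap} also gives $\sum_{b:\,c\sim b}r/r_b\lesssim1$ for each $c\in\cC(a)$. The lemma follows by inserting \eqref{eq:Xi} into \eqref{eq:dual} and summing over $b$.
\end{proof}

\subsection{Properties of full nodes}\label{ss:full}

\begin{lemma}\label{l:full}
Let $a\in Y_j$ be full.
\begin{enumerate}
\item The set $O:=\{y\in B(x_a,4R):\sfd(y,Y_{j+m})>300r\}$ satisfies $\mu(O)\le C_m\eta_aR^k<R^k$.
\item Let $S\subset\X$. Suppose that each point of $S\cap B(x_a,5R)$ is within $4r$ of a point of $Y_{j+m}$, and that each point of $Y_{j+m}\cap B(x_a,1000R)$ is within $4r$ of a point of $S$. Then $S$ is $C2^{-m}$-flat at $(x,t)$ whenever $x\in S\cap B(x_a,4R)$ and $R/2\le t\le R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y\in B(x_a,4R)$ with $\err(y)\le r$. Then $N(g(y)-z_a)\le\rho_a(y)+r\le6R$. So there is $c\in\cN_{j+m}(a)$ with $N(g(y)-z_c)\le200r$, and
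\[
\sfd(y,x_c)\le\rho_c(y)+r\le\tilde\rho_c(g(y))+2r\le205r .
\]
Thus $\err>r$ on $O$. We apply \eqref{eq:err} to a multiple of $\mu|_O$ and get $\min\{\mu(O),R^k\}\le C_m\eta_aR^k$. For small $\eps$ the right side is less than $R^k$.

(2) For $y\in S\cap B(x,t)$ choose, in a Borel way, a node $c(y)\in Y_{j+m}$ within $4r$ of $y$. Put $\phi(y):=z_{c(y)}-z_{c(x)}$. By \eqref{eq:pos}, $\phi$ changes distances by at most $18r$. Let $N(q)\le t-218r$. Since $N(q+z_{c(x)}-z_a)\le50R$, there is $c\in\cN_{j+m}(a)$ with $N(q+z_{c(x)}-z_c)\le200r$. Take $y\in S$ within $4r$ of $x_c$. By \eqref{eq:pos}, $\sfd(y,x)\le t$ and $N(\phi(y)-q)\le218r$. The map $\frac t{t+18r}\phi$ has the required properties.
\end{proof}

\section{Sufficient conditions for rectifiability}\label{s:appl}

Let $F_0\supset F_1\supset\cdots$ be sets with $\diam(F_0)\le4$ and $\mu(B(x,r_j))\ge r_j^k$ for $x\in F_j$. Choose maximal sets $Y_j\subset F_j$ with mutual distances larger than $4r_j$. Then $(Y_j)$ is a heavy net, which we call a \emph{net of $(F_j)$}. The balls $B(x_a,4r_j)$, $a\in Y_j$, cover $F_j$.

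\subsection{Ahlfors regular sets}

\begin{proof}[Proof of Theorem \ref{t:UR}]
We may assume that $\X=E$. We verify the hypothesis of Theorem \ref{t:BHS} for given $\theta$ and $x_0$, and for a radius which we rescale to be $1$. Choose $m\ge m_0$ so that $C2^{-m}\le\theta$ in Lemma \ref{l:full}(2). In this proof, constants may depend on $m$ and $C_E$. Let $\mu:=C_E\cH^k|_{B(x_0,3)}$, and let $(Y_j)$ be a net of the constant sequence $F_j:=B(x_0,2)$.

For all but boundedly many nodes $a$, there is a cube $Q\ni x_a$ of nonnegative generation with $Ar_a\le\diam(Q)\lesssim r_a$. Then $B(x_a,Ar_a)\subset2Q$, and so $\inf_g\eta(g;x_a,Ar_a)\lesssim\iota_{1,k}(2Q)$. Each cube is used boundedly many times, and all these cubes lie in boundedly many cubes of generation $0$. For the remaining nodes we use constant charts. By \eqref{eq:GLem}, the charts can be chosen so that $I\lesssim1+C_0$.

Let $x\in B(x_0,1)$ and $r_{j+1}\le t\le r_j$ with $j\ge4$. Choose $a\in Y_j$ with $x\in B(x_a,4r_j)$. If $a$ is full, then $E$ is $\theta$-flat at $(x,t)$ by Lemma \ref{l:full}(2). By Theorem \ref{t:packing}, the pairs in $B(x_0,1)\times(0,1)$ at which $E$ is not $\theta$-flat therefore have $d\cH^k\,dt/t$-measure
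\[
\lesssim1+\sum_{a\text{ not full}}r_a^k\lesssim1+C_0 .\qedhere
\]
\end{proof}

\subsection{General measures}

\begin{proof}[Proof of Theorem \ref{t:Reif}]
If $\mu(\X)<1$, we take $Z=\emptyset$. Assume that $\mu(\X)\ge1$.

\medskip
\emph{Step 1: constructing $Z$.} Let $F_0:=\spt\mu$. Given $F_j$, choose $Y_j\subset F_j$ as above. Call $a\in Y_j$ \emph{light} if $\mu(B(x_a,2r_j))\le2^{m_0k}r_j^k$, and put
\begin{align*}
W_j&:=\{x\in F_j:\mu(B(x,r_{j+1}))<r_{j+1}^k\},\\
F_{j+1}&:=\{x\in F_j\setminus W_j:\sfd(x,x_a)\ge2r_j\text{ for all light }a\in Y_j\}.
\end{align*}
The sets $F_j$ are closed and $(Y_j)$ is a heavy net. The set $Z:=\bigcap_jF_j$ is closed and totally bounded, hence compact.

Let $m\ge m_0$. We choose charts with $\eta_a\le\iota_\mu(x_a,Ar_a)+\epsilon_a$, where $0<\epsilon_a\le\eps/2$ and $\sum_a\epsilon_a\le1$. We have
\begin{equation}\label{eq:mono}
\iota_\mu(x_a,Ar_a)\lesssim\int_{2Ar_a}^{4Ar_a}\iota_\mu(y,t)\,\frac{dt}t,\qquad y\in B(x_a,4r_a).
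\end{equation}
Integrating against $r_a^k\sigma_a$ and summing, we find $I\lesssim1+J(\mu)$. Theorem \ref{t:packing} gives
\begin{equation}\label{eq:pack}
\cH^k(Z)+\sum_{a\text{ not full}}r_a^k\lesssim_m1+J(\mu).
\end{equation}

\medskip
\emph{Step 2: the mass outside $Z$.} Here we take $m=m_0$. If $a\in Y_j$ is light, then $B(x_a,r_j)$ has distance at least $r_j>300r_{j+m}$ from $Y_{j+m}$. By (N3) and Lemma \ref{l:full}(1), $a$ is not full. Hence the balls $B(x_a,2r_a)$ with $a$ light have total mass $\lesssim1+J(\mu)$. It remains to bound $\sum_j\mu(W_j)$. We cover $W_j$ by the sets $W_a:=W_j\cap B(x_a,4r_j)$, $a\in Y_j$.

If $a$ is bad, then the integral in \eqref{eq:mono} is $\gtrsim1$ for all $y\in W_a$. So the union of these sets, over all levels, has mass $\lesssim J(\mu)$.

If $a$ is good, then Lemma \ref{l:count}(1), with $s=r_{j+1}$ and $t=2r_j$, gives $\mu(W_a)\lesssim r_a^k$. By \eqref{eq:pack}, this handles the good nodes that are not full.

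Let $a$ be full. If no point of $W_a$ is within $300r_{j+m}$ of $Y_{j+m}$, then $\mu(W_a)\lesssim\eta_ar_a^k$ by Lemma \ref{l:full}(1), and these terms sum to $\lesssim I$. Otherwise there are $x\in W_a$ and $c\in Y_{j+m}$ with $B(x_c,2r_c)\subset B(x,r_{j+1})$. Then $c$ is light, hence not full, and $\mu(W_a)\lesssim r_c^k$. By Lemma \ref{l:count}(2), each $c$ arises in this way from $\lesssim1$ nodes $a$. So \eqref{eq:pack} applies again, and $\mu(\X\setminus Z)\lesssim1+J(\mu)$.

\medskip
\emph{Step 3: rectifiability.} By the Lebesgue decomposition of $\mu$ with respect to $\cH^k|_Z$, almost all of $Z$ is covered by countably many Borel sets $S\subset Z$ with $\mu|_S\le n_S\cH^k|_S$, $n_S<\infty$. Fix one of them. By \eqref{eq:density}, $\cH^k$-a.e.\ $x\in S$ satisfies
\begin{equation}\label{eq:small}
\mu(B(x,t)\setminus S)=o(t^k)\quad\text{as }t\to0 .
\end{equation}
Since $\mu(B(x,r_j))\ge r_j^k$ for all $j$, the set $S$ has positive lower density at such points.

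Now let $m\ge m_0$ be arbitrary; the net stays the same. By \eqref{eq:pack}, $\cH^k$-a.e.\ $x$ lies in only finitely many balls $B(x_a,4r_a)$ with $a$ not full. Fix $x\in S$ with this property and with \eqref{eq:small}. For large $j$ there is a full node $a\in Y_j$ with $x\in B(x_a,4r_j)$. For large $j$, (N3) and \eqref{eq:small} also show that $B(y,r_{j+m})$ meets $S$ for every $y\in Y_{j+m}\cap B(x_a,1000r_j)$. As $S\subset F_{j+m}$, Lemma \ref{l:full}(2) applies. So $S$ is $C2^{-m}$-flat at $(x,t)$ for all small $t$. Since $m$ was arbitrary, $S$ is $k$-rectifiable by Theorem \ref{t:Bate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:AT}(1)]
Finiteness of the upper density gives $\mu\ll\cH^k$. If $\mu$ is not $k$-rectifiable, there is a Borel set $F$ with $\mu(F)>0$ that meets every $k$-rectifiable set in a $\mu$-null set. After shrinking $F$ and using Egorov's theorem, we find $n\in\mathbb N$ such that
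\[
\Theta^*(\mu,y)>1/n,\qquad\mu(B(y,t))\le nt^k\qquad(y\in F,\ 0<t<1/n),
\]
and such that $\epsilon(t):=\sup_{y\in F}\int_0^t\iota_\mu(y,s)\,ds/s\to0$ as $t\to0$. By \eqref{eq:density}, there are $x\in F$ and arbitrarily small $t$ with $\mu(F\cap B(x,t))\ge t^k/n$.

For such $t$ and for $\Lambda>0$, consider the measure $\nu:=\Lambda t^{-k}\mu|_{F\cap B(x,t)}$ on $(\X,\sfd/2t)$. Its support has diameter at most $1$, and $\Lambda/n\le\nu(\X)\le\Lambda n$. For $y\in F\cap B(x,t)$ we have $\iota_\nu(y,s)\lesssim\Lambda^2\iota_\mu(y,2ts)$ for all $s$, and $\iota_\nu(y,s)=s^{-2k-1}\iota_\nu(y,1)$ for $s\ge1$. Hence $J(\nu)\lesssim\Lambda^3n\,\epsilon(4t)$, so $J(\nu)\le1$ if $t$ is small. The set $Z$ from Theorem \ref{t:Reif} is $\nu$-null, and so $\Lambda/n\le\nu(\X)\le2C$. This is false for large $\Lambda$.
\end{proof}

\subsection{Compact metric spaces}

\begin{proof}[Proof of Theorem \ref{t:TST}]
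Let $m=m_0$ and $A=2^{m}A_0$, and assume that the sum $\Sigma$ in the statement is finite. The infimum defining $\iota_\infty$ may be taken over charts: compose a given map with a Borel projection onto a fine finite net of the ball.

Fix $n$. In the metric $4\sfd$, the sets $Y_0,\dots,Y_n,\emptyset,\emptyset,\dots$ form a heavy net for the counting measure on their union. For any measure, $\eta(g;x,r)$ is at most $r^{-1}\sup_{B(x,r)^2}\delta_g$. So the charts can be chosen with $I\lesssim1+\Sigma$. Theorem \ref{t:packing} gives $(\#Y_n)r_n^k\lesssim1+\Sigma$ for all $n$, and hence $\cH^k(\X)\lesssim1+\Sigma$.

Now let $\mu:=\cH^k$. By the density estimates, $0<\Theta^*(\mu,\cdot)<\infty$ almost everywhere. So the sets $G_n:=\{x:\mu(B(x,t))\le nt^k\text{ for all }t>0\}$ cover almost all of $\X$. For $y\in Y_j$ we have $\mu(G_n\cap B(y,r_j))\lesssim nr_j^k$, and
\[
\iota_\mu(x,t)\lesssim n^2\iota_\infty(y,Ar_j),\qquad x\in G_n\cap B(y,r_j),\quad r_{j+1}\le t\le r_j .
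\]
Thus $\int_{G_n}\int_0^1\iota_\mu(x,t)\frac{dt}t\,d\mu(x)\lesssim n^3\Sigma$, and Theorem \ref{t:AT}(1) applies.
\end{proof}

\section{Converse statements and sharpness}\label{s:converse}

\subsection{Necessity after a change of metric}

\begin{proof}[Proof of Theorem \ref{t:AT}(2)]
We use a theorem of Kirchheim \cite[Lemma 4 and Theorem 7]{Ki}. For every $t>1$, almost all of a $k$-rectifiable set is covered by countably many Borel sets, each $t$-bi-Lipschitz to a subset of a $k$-dimensional normed space.

Fix $1=t_0<t_1<\dots<1+\epsilon$. By inner regularity, we can choose inductively finite families $\cK_1,\cK_2,\dots$ of compact sets with the following properties. All these sets are pairwise disjoint, and together they cover $\mu$-almost all of $\X$. Each $S\in\cK_n$ has a map $f_S$ into a normed space $(\R^k,N_S)$ with
\[
t_{n-1}\sfd(x,y)\le N_S(f_S(x)-f_S(y))\le t_n\sfd(x,y),\qquad x,y\in S .
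\]
Embed $(\R^k,N_S)$ isometrically in $\ell^\infty$, and extend $f_S$ to a $t_n$-Lipschitz map $F:\X\to\ell^\infty$. Let $s>0$ be smaller than the distance from $S$ to the other sets in $\cK_1\cup\dots\cup\cK_n$. Put $w:=(s-\sfd(\cdot,S))_+$ and
\[
\sfd_S(x,y):=\min\big\{\max\{\|F(x)-F(y)\|_\infty,\,|w(x)-w(y)|\},\ w(x)+w(y)\big\}.
\]
This is a pseudometric bounded by $t_n\sfd$. So $\sfd':=\max\{\sfd,\sup_S\sfd_S\}$ is a metric with $\sfd\le\sfd'\le(1+\epsilon)\sfd$. On a set $S\in\cK_n$, the pseudometrics from earlier families are at most $t_{n-1}\sfd$, and all others except $\sfd_S$ vanish. Hence
\[
\sfd'(x,y)=N_S(f_S(x)-f_S(y))\quad\text{for all sufficiently close }x,y\in S .
\]

From now on we use the metric $\sfd'$. Let $P:\X\to S$ be a Borel map with $\sfd'(y,P(y))\le2\sfd'(y,S)$. Let $x\in S$ have finite upper density. For all $r$ below some $r_x>0$, the map $f_S\circ P$ shows that $\iota_\mu(x,r)\lesssim_xr^{-k-1}\int_{B(x,r)}\sfd'(y,S)\,d\mu(y)$. This leads to a Marcinkiewicz integral:
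\[
\int_0^{r_x}\iota_\mu(x,r)\,\frac{dr}r\lesssim_x\int_{\X\setminus S}\frac{\sfd'(y,S)}{\sfd'(x,y)^{k+1}}\,d\mu(y).
\]
Since $\cH^k(S\cap B(y,t))\lesssim_St^k$ for all $y$ and $t$, the $\cH^k$-integral of the last integral over $x\in S$ is $\lesssim_S\mu(\X)$. So it is finite for $\cH^k$-a.e., and hence for $\mu$-a.e., $x\in S$.
\end{proof}

\subsection{Two examples}

\begin{remark}\label{r:sharp}
Let $p>1$. The construction in \cite[Section 20]{DS1}, multiplied by a cube if $k>1$, gives $k$-regular sets in $\R^{k+1}$ that are not uniformly rectifiable but satisfy the geometric lemma with exponent $2p$ for the $L^2$-based $\beta$-numbers. By the comparison theorem in \cite[Section 3]{FV2}, such sets satisfy $\GLem(\iota_{1,k},p)$. So Theorem \ref{t:UR} fails for every exponent larger than $1$.
\end{remark}

The next example shows that the change of metric in Theorem \ref{t:AT}(2) is needed, and that the characterization in \cite[Theorem 1.4]{FV1} has no literal extension to $k\ge2$.

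\begin{proposition}\label{p:example}
Let $k\ge2$ and let $\mu$ be Lebesgue measure. There is a metric on $\R^k$, bi-Lipschitz equivalent to the Euclidean one, for which $\int_0^1\iota_\mu(x,r)\,dr/r=\infty$ on a set of positive measure. In particular, this uniformly $k$-rectifiable space does not satisfy $\GLem(\iota_{1,k},1)$.
\end{proposition}

\begin{proof}
For increasing $G$, let $\sfd_G(x,y):=|x-y|+|G(x_1)-G(y_1)|$.

\medskip
\emph{Step 1: one corner.} We claim that there is $c>0$ such that, if $0<a\le c$, $s\in[\frac1{10},\frac3{10}]$ and $|G(t)-st-a|t||\le a^2$ on $[-2,2]$, then every chart $g$ of $(D_2,\sfd_G)$ satisfies $\iint\delta_g\,d\pi\,d\pi\ge ca$.

Otherwise there are $a_n\to0$, $s_n\to s$, functions $G_n$, and charts $(g_n,M_n)$ with mean distortion $o(a_n)$. Put $N_n(w):=|w|+s_n|w_1|$, with limit $N$. Then
\[
\sfd_{G_n}(x,y)=N_n(x-y)+a_n\Phi(x,y)+O(a_n^2),\qquad\Phi(x,y):=\sgn(x_1-y_1)(|x_1|-|y_1|).
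\]
A multiple of $N_n$ is normalized, because $1+s_n<\sqrt2$. So Lemma \ref{l:MU} gives uniformly bi-Lipschitz affine maps $T_n$ such that $u_n:=T_n^{-1}g_n(p)-p$ satisfies $\E|u_n|\lesssim a_n$. It follows that $M_n\circ T_n^0\to N$. Lemma \ref{l:linear}(1), with $t_n=a_n$, yields a solution $(v,h)$ of \eqref{eq:linear}.

We mollify and differentiate this equation as in Step 3 of the proof of that lemma. With $\mathbf e:=(1,0,\dots,0)$, we get $\nabla N(w)\cdot Dv^\epsilon(\pm\mathbf e)w+h(w)=\pm|w_1|$ for a.e.\ $w$. So $W:=Dv^\epsilon(\mathbf e)-Dv^\epsilon(-\mathbf e)$ satisfies
\[
w\cdot Ww=|w|\,\big(2w_1-s(Ww)_1\big)\quad\text{whenever }w_1>0 .
\]
For $k\ge2$ the function $|w|$ is not rational on a half-space, so both sides vanish. Taking $w=\mathbf e$ gives $W_{11}=0$ and $sW_{11}=2$, a contradiction.

\medskip
\emph{Step 2: many corners.} Let $a_n:=c'/n$ with $c':=\min\{c,10^{-2}\}$. Choose powers of two $\ell_n\le1/4$ with $\ell_{n+1}\le a_n^2\ell_n/8$. We define $G_n$ with $G_n(0)=0$, starting from $G_0(t):=t/5$. Call a dyadic interval of length $\ell_n$ \emph{active} if $|G_{n-1}'-\frac15|\le\frac1{20}$ on it. On the left and right halves of each active interval, set $G_n':=G_{n-1}'-a_n$ and $G_n':=G_{n-1}'+a_n$, respectively. Elsewhere set $G_n':=G_{n-1}'$. Then $\frac1{10}\le G_n'\le\frac3{10}$, and $G_n$ converges to a function $G$ with $|G-G_n|\le a_n^2\ell_n/4$.

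By Kolmogorov's inequality, the points of $[0,1]$ that lie in an active interval for every $n$ have measure at least $1-400\sum_na_n^2>0$. Let $x_1$ be such a point. After a translation and a dilation by $4/\ell_n$, Step 1 applies on each of these intervals. It gives $\iota_\mu(x,r)\gtrsim a_n$ for $2\ell_n\le r\le4\ell_n$ in the metric $\sfd_G$. As $\sum_na_n=\infty$, the integral diverges at $x$.
\end{proof}

We do not know whether every uniformly $k$-rectifiable space satisfies $\GLem(\iota_{1,k},1)$ after a bi-Lipschitz change of metric.

\appendix

\section{Stability of the Mazur--Ulam theorem}\label{s:app}

Here we prove Lemma \ref{l:MU}. Stability of isometries under uniform hypotheses is a classical subject; see \cite{John,Ge}. We need an averaged hypothesis, a linear rate, and constants that are uniform over all norms, including those that are neither smooth nor strictly convex. We argue by compactness and begin with the linearized problem.

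\begin{lemma}[Linearization]\label{l:linear}
Let $N_n,M_n$ be norms converging to a norm $N$, let $0<t_n\to0$, and let $\Phi$ be a bounded Borel function on $D_2\times D_2$. Let $(p_n,u_n)$ be random vectors such that $p_n$ has law $\pi$, $\E|u_n|=O(t_n)$, and
\begin{equation}\label{eq:hyp}
\E\,\big|M_n(p_n-p_n'+u_n-u_n')-N_n(p_n-p_n')-t_n\Phi(p_n,p_n')\big|=o(t_n).
\end{equation}
\begin{enumerate}
\item There are a bounded Borel map $v:D_2\to\R^k$ and a positively $1$-homogeneous function $h$ such that, for a.e.\ $(q,q')\in D_2\times D_2$,
\begin{equation}\label{eq:linear}
\nabla N(q-q')\cdot(v(q)-v(q'))+h(q-q')=\Phi(q,q').
\end{equation}
\item If $\Phi=0$ and $\E[\ell(p_n)u_n]=0$ for all affine $\ell:\R^k\to\R$ and all $n$, then $\liminf_n\E|u_n|/t_n=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $N$ is differentiable at $w$, then subgradients of $M_n$ at points tending to $w$ converge to $\nabla N(w)$. Hence
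\begin{equation}\label{eq:diff}
M_n(w_n+y_n)-M_n(w_n)=\nabla N(w)\cdot y_n+o(|y_n|)\quad\text{if }w_n\to w,\ y_n\to0 .
\end{equation}

\medskip
\emph{Step 1: coercivity.} The matrix
\[
Q(q):=\int\nabla N(q-q')\otimes\nabla N(q-q')\,d\pi(q')
\]
is continuous in $q$, and it is positive definite for $q\in D_2$. Indeed, if $e\cdot Q(q)e=0$, then $\nabla N\cdot e=0$ a.e.\ on the ball $q-D_2$, which contains the origin. Since $\nabla N$ is odd and $0$-homogeneous, the same holds a.e.\ on $\R^k$. This forces $e=0$.

We claim that there is $c>0$ such that, for large $n$,
\begin{equation}\label{eq:coercive}
\int|M_n(q-q'+y)-M_n(q-q')|\,d\pi(q')\ge c|y|,\qquad q\in D_2,\ y\in\R^k .
\end{equation}
If not, then along a subsequence the integral is $o(|y_n|)$ for some $q_n\to q$ and $y_n\ne0$ with $y_n/|y_n|\to e$. The integrand is at least a fixed multiple of $|y_n|$ when $|q_n-q'|$ is at most a small multiple of $|y_n|$. Hence $y_n\to0$. Now \eqref{eq:diff} and Fatou's lemma give $e\cdot Q(q)e=0$, a contradiction.

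\medskip
\emph{Step 2: passing to the limit.} Let $h_n:=(M_n-N_n)/t_n$. By \eqref{eq:hyp}, $\E|h_n(p_n-p_n')|=O(1)$. As $\pi$ is radial, the map $h\mapsto h(q-q')$ on $1$-homogeneous functions is a multiple of an isometric embedding of $L^1(S^{k-1})$ into $L^1(\pi\otimes\pi)$. So $h_n$ is bounded in $L^1(S^{k-1})$, and $\int|h_n(q-q')|\,d\pi(q')$ is bounded uniformly in $n$ and $q\in D_2$.

Let $e_n$ be the conditional expectation, given $(p_n,u_n)$, of the absolute value in \eqref{eq:hyp}. By \eqref{eq:coercive} we have $c|u_n|\le e_n+O(t_n)$ almost surely. Therefore the vectors $v_n:=t_n^{-1}u_n\mathbf 1_{\{e_n\le t_n\}}$ are uniformly bounded, and $\E|u_n-t_nv_n|=o(t_n)$. By \eqref{eq:diff} and dominated convergence, \eqref{eq:hyp} becomes
\begin{equation}\label{eq:almost}
\E\,\big|\nabla N(p_n-p_n')\cdot(v_n-v_n')+h_n(p_n-p_n')-\Phi(p_n,p_n')\big|\to0 .
\end{equation}
Let $\bar v_n(q):=\E[v_n\mid p_n=q]$. We pass to a subsequence so that $\bar v_n\to v$ weakly$^*$ in $L^\infty(\pi)$. Conditioning \eqref{eq:almost} on $(p_n,p_n')$ shows that $h_n(q-q')$ converges weakly in $L^1(\pi\otimes\pi)$. So $h_n$ converges weakly in $L^1(S^{k-1})$ to some $h$, and \eqref{eq:linear} holds. This proves (1).

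\medskip
\emph{Step 3: if $\Phi=0$, then $v$ is affine.} Write \eqref{eq:linear} for the pair $(q+w,q)$ and mollify in $q$ at scale $\epsilon$. For a.e.\ $w$, the mollification $v^\epsilon$ satisfies the resulting identity whenever $|q|,|q+w|<2-\epsilon$. Replace $w$ by $sw$, divide by $s$, and let $s\to0$ through admissible values. We obtain
\[
\nabla N(w)\cdot Dv^\epsilon(q)w+h(w)=0\quad\text{for a.e.\ $w$ and all }|q|<2-\epsilon .
\]
So $W:=Dv^\epsilon(q)-Dv^\epsilon(0)$ satisfies $\nabla N(w)\cdot Ww=0$ for a.e.\ $w$. Hence the maps $\exp(sW)$ preserve $N$, and therefore also the John ellipsoid of $N$. In coordinates in which this ellipsoid is a ball, $W$ is skew-symmetric for every $q$. Then $\partial_i\partial_jv_l^\epsilon$ is symmetric in $i,j$ and skew-symmetric in $j,l$, so it vanishes. Thus $v^\epsilon$ is affine, and so is $v$.

\medskip
\emph{Step 4: proof of (2).} The orthogonality assumption passes to the limit. So $v=0$ by Step 3, and then $h=0$. Multiply the expression inside \eqref{eq:almost} by $\nabla N(p_n-p_n')$ and integrate out the primed variables. This gives $\E|Q(p_n)v_n-F_n(p_n)|\to0$, where
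\[
F_n(q):=\int\big[\nabla N(q-q')\cdot\bar v_n(q')-h_n(q-q')\big]\nabla N(q-q')\,d\pi(q').
\]
The functions $F_n$ are uniformly bounded. They tend to zero pointwise, by the weak convergence of $\bar v_n$ and $h_n$. Since $Q^{-1}$ is bounded on $D_2$, we conclude that $\E|v_n|\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:MU}]
If the lemma fails, there are data $(N_n,M_n,p_n,g_n)$ with $\tau_n\to0$ for which no map $T$ satisfies the conclusion with constant $n$. We pass to subsequences freely, and assume that $N_n\to N$ and $M_n\to M$. For sample points $\omega,\omega'$, write
\[
\delta_n(\omega,\omega'):=|N_n(p_n(\omega)-p_n(\omega'))-M_n(g_n(\omega)-g_n(\omega'))|.
\]

Let $(q_i)$ be dense in the interior of $D_2$. There are sample points $\omega_{n,i}$ such that, for all $i,i'$, as $n\to\infty$,
\[
p_n(\omega_{n,i})\to q_i,\qquad\E\,\delta_n(\omega_{n,i},\cdot)\to0,\qquad\delta_n(\omega_{n,i},\omega_{n,i'})\to0 .
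\]
To see this, fix $l$ and draw $\omega_{n,1},\dots,\omega_{n,l}$ independently, conditioned on $|p_n(\omega_{n,i})-q_i|<1/l$. The last two quantities then have expectation $\lesssim_l\tau_n$, and a diagonal argument applies.

After translating $g_n$, we may assume that $g_n(\omega_{n,i})$ converges to a point $G(q_i)$ for each $i$. The map $G$ extends to an isometric embedding of the interior of $(D_2,N)$ into $(\R^k,M)$. Its image is open by invariance of domain. An isometry from a connected open subset of a normed space onto an open subset of another is the restriction of an affine isometry \cite{Ma}. So $G$ is affine, and it is $k$-bi-Lipschitz. We have
\[
M_n(g_n-g_n(\omega_{n,i}))\le N_n(p_n-p_n(\omega_{n,i}))+\delta_n(\omega_{n,i},\cdot).
\]
We use this for the index $i\le l$ with $q_i$ closest to $p_n$. Letting $n\to\infty$ and then $l\to\infty$, we get $\E|g_n-Gp_n|\to0$.

Let $T_n$ be the affine map such that $\E[\ell(p_n)(g_n-T_np_n)]=0$ for all affine $\ell$. Since $p_n$ is bounded and has a fixed nondegenerate law, $T_n\to G$. So $T_n$ is $2k$-bi-Lipschitz for large $n$. Put
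\[
u_n:=T_n^{-1}g_n-p_n,\qquad t_n:=\E|u_n|\to0,\qquad\tilde M_n:=M_n\circ T_n^0\to N .
\]
If $\tau_n=o(t_n)$ along a subsequence with $t_n>0$, then Lemma \ref{l:linear}(2), applied to $N_n$ and $\tilde M_n$, gives a contradiction. Hence $t_n=O(\tau_n)$, and so $\E|g_n-T_np_n|=O(\tau_n)$.

It also follows that $\|\tilde M_n-N_n\|_{L^1(S^{k-1})}=O(\tau_n)$. The unit ball of a norm $N$ has volume $k^{-1}\int_{S^{k-1}}N^{-k}$, so the unit balls of $\tilde M_n$ and $N_n$ have the same volume up to $O(\tau_n)$. Since $M_n$ and $N_n$ are normalized, this means that $|\det T_n^0|=1+O(\tau_n)$. For large $n$ this contradicts the choice of the data.
\end{proof}

\end{document}
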